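\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\III}{{\rm III}}
\newcommand{\IV}{{\rm IV}}
\newcommand{\V}{{\rm V}}
\newcommand{\VI}{{\rm VI}}
\newcommand{\VII}{{\rm VII}}
\newcommand{\VIII}{{\rm VIII}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

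\begin{document}
\title[Families of Enriques surfaces]{On Enriques surfaces over an arbitrary base with a finite group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriques surfaces with finitely many automorphisms fall into fourteen types. We study their moduli stacks over $\bZ$. We find the stack of type VII explicitly, and show that it joins Fano's complex surface to the family of Katsura and Kond\=o in characteristic 2. The stacks of types I to VI are smooth over $\bZ$, and the other seven are smooth over $\bF_2$. As a consequence we determine all complete local rings to which such a surface lifts together with its nonsingular rational curves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $k$ is an algebraically closed field of characteristic $p\geq 0$, and base schemes are locally noetherian. The \emph{type} of an Enriques surface over $k$ is the dual graph of all its $(-2)$-curves. Nikulin \cite{N} and Kond\=o \cite{Ko} found that a complex Enriques surface with finite automorphism group has one of seven types $\I,\ldots,\VII$. The surface of type $\VII$ is unique and goes back to Fano. Katsura and Kond\=o \cite{KK} decided which of these types survive in characteristic 2. Types $\I,\II,\VI$ occur on singular Enriques surfaces only, types $\III,\IV,\V$ do not occur, and type $\VII$ occurs on a one dimensional family of classical and supersingular surfaces.

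The classification over algebraically closed fields has since been completed. Martin \cite{Ma} treated the surfaces with \'etale canonical cover, and gave models over open subsets of $\Spec\bZ$. His model of type $\VII$ is defined over $\bZ[1/10]$. Katsura, Kond\=o and Martin \cite{KKM} found exactly seven further types, all in characteristic 2. Kond\=o \cite{Ko2} (for type $\VII$) and Katsura and Sch\"utt \cite{KS} determined all classical and supersingular surfaces of each type.

These results suggest the following problem: \emph{over which base schemes does each of the fourteen types exist, and what are the families of that type?} For instance, is some member of the family in \cite{KK} a reduction of Fano's surface?

By a family of Enriques surfaces we mean a smooth, locally projective morphism whose geometric fibers are Enriques surfaces. We say that it is \emph{of type $\Gamma$} if every geometric fiber is of type $\Gamma$ and every $(-2)$-curve on it extends to a relative effective divisor over an \'etale neighborhood in the base. The second condition is automatic over a reduced base (Lemma \ref{curves}). Let $\calM_\Gamma$ be the stack over $\bZ$ of families of type $\Gamma$. Put
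$$R=\bZ\Big[\frac15,\,a,\,b,\,\frac{1}{a^2-1}\Big]\Big/(ab-2,\ b^2-2),$$
and let $\mu_2$ act on $R$ with weight one on $a$ and $b$.

\begin{theorem}\label{main}
The stacks $\calM_\Gamma$ are as in Table {\rm\ref{Table1}}. In particular they are all reduced, and their disjoint union has exactly one non-regular point, namely the supersingular surface of type $\VII$.
\end{theorem}

\begin{table}[!htb]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
Type $\Gamma$ & $\calM_\Gamma$\\ \hline
$\I$ & gerbe over $U_\Gamma=\Spec\bZ[c,\,1/(c^2+256c)]$\\
$\II$ & gerbe over $U_\Gamma=\Spec\bZ[c,\,1/(c^2+64c)]$\\
$\III$, $\IV$ & gerbe over $U_\Gamma=\Spec\bZ[1/2]$\\
$\V$ & gerbe over $U_\Gamma=\Spec\bZ[1/6]$\\
$\VI$ & gerbe over $U_\Gamma=\Spec\bZ[1/15]$\\ \hline
$\VII$ & $[\Spec R/\mu_2]\times B\mathfrak{S}_5$\\ \hline
$\tilde E_8$, $\tilde E_7+\tilde A_1^{(2)}$, $\tilde E_6+\tilde A_2$, $\VIII$ & smooth over $\bF_2$ of dimension 1\\
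$\tilde E_7+\tilde A_1^{(1)}$, $\tilde D_8$, $\tilde D_4+\tilde D_4$ & smooth over $\bF_2$ of dimension 2\\ \hline
\end{tabular}
\medskip
\caption{}\label{Table1}
\end{table}

The gerbes in the table are \'etale over $U_\Gamma$ and have finite stabilizers. The scheme $\Spec R$ has two components. The component $a=b$ is $\Spec\bZ[\sqrt2,1/5]$ and carries Fano's surface. The component $b=0$ lies in characteristic 2 and carries the surfaces of Katsura and Kond\=o. The two meet at the supersingular surface.

Every Enriques surface lifts to characteristic zero (Liedtke \cite{Li}). If the curves are required to lift as well, the answer is as follows.

\begin{corollary}\label{lifting}
Let $X$ be an Enriques surface over $k$ with $\Aut(X)$ finite, and let $A$ be a complete noetherian local ring with residue field $k$. Then $X$ lifts to $A$ together with all its $(-2)$-curves
\begin{itemize}
\item[(i)] always, if $p\neq2$ or $X$ is singular;
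\item[(ii)] if and only if $2$ is a unit times a square in $A$, if $X$ is supersingular of type $\VII$;
\item[(iii)] if and only if $2=0$ in $A$, in all other cases.
\end{itemize}
\end{corollary}

\begin{corollary}\label{reduction}
Let $X$ be the model of Fano's surface over $\bQ$ on which all twenty $(-2)$-curves are defined over $\bQ$. Let $A$ be a discrete valuation ring of mixed characteristic $(0,2)$. Then $X$ has a smooth projective model over $A$ if and only if the valuation of $2$ is even. In that case the closed fiber is supersingular of type $\VII$.
\end{corollary}

The classification over fields is an input to our proofs. What is new is the description over bases which are non-reduced or of mixed characteristic. For the last seven types we determine the local structure of the stack, but we do not give a global presentation.

Several ideas come from earlier work. The use of the Tate--Oort group schemes and their regular representations for families of canonical covers is due to Liedtke \cite{Li}. In characteristic zero our equations \eqref{equations} are a form of Ohashi's model of Fano's surface (\cite{MO}, \S1.2). Varying the group action on a fixed canonical cover is the method of \cite{EHS} and \cite{KK}. The lattices in Section \ref{sec4} come from Nikulin's root invariant \cite{N}. The Picard scheme of the surface is used as an obstruction to lifting in \cite{Li} and \cite{Sc}; we combine it with that of a half-fiber.

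Section \ref{sec2} collects facts on Enriques surfaces and their families. In Section \ref{sec3} we find a normal form for every family of type $\VII$ (Theorem \ref{VIIthm}). Section \ref{sec4} treats the types $\I,\ldots,\VI$ (Theorem \ref{etalethm}). In Section \ref{sec5} we treat the remaining types (Theorem \ref{char2thm}) and deduce the statements above.

\section{Preliminaries}\label{sec2}

For the following facts we refer to \cite{BM} and \cite{CDL}. Let $X$ be an Enriques surface over $k$ with canonical cover $\pi:Y\to X$. Then $Y$ is integral and Gorenstein, $\omega_Y\cong\calO_Y$, and $\pi_*\calO_Y/\calO_X$ is a numerically trivial line bundle. We have $\chi(T_X)=-10$ and $\Num(X)\cong U\oplus E_8$. The torsion of $\Pic(X)$ is generated by $K_X$. Nef and big line bundles on $X$ have no higher cohomology. If $p=2$ and $X$ is classical or supersingular, then $h^0(\Omega^1_X)=1$. In the other cases $\pi$ is \'etale and $Y$ is a $K3$ surface.

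A configuration of $(-2)$-curves forming an extended Dynkin diagram, taken with the usual multiplicities, is a fiber or a half-fiber of a genus one fibration. It is a half-fiber if and only if its class in $\Num(X)$ is primitive. We call a fiber \emph{simple} if it is not multiple. For a half-fiber $F$ we have $h^0(F)=h^0(F+K_X)=1$, $h^0(\calO_F)=1$ and $\omega_F\cong\calO_F$. If $\pi$ is \'etale, then reducible half-fibers are of type $\I_m$.

\begin{prop}\label{known}
{\rm(\cite{Ko}, \cite{KK}, \cite{Ma}, \cite{KKM}, \cite{KS})}
The group $\Aut(X)$ is finite if and only if $X$ has one of the types in Table {\rm\ref{Table1}}. In this case the $(-2)$-curves cut out a hyperbolic polyhedron of finite volume, whose cone is the nef cone. Moreover the following hold.
\begin{itemize}
\item[(i)] For $\Gamma=\I,\ldots,\VI$ the cover $\pi$ is \'etale, $\Aut(X)$ depends only on $\Gamma$, and the isomorphism classes correspond bijectively to $U_\Gamma(k)$. For $\Gamma=\III,\ldots,\VI$ there is a family over $U_\Gamma$ with all fibers of type $\Gamma$ {\rm(\cite{Ma}, Main Theorem and Theorem 11.3)}.
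\item[(ii)] Type $\VII$ exists if $p\neq2,5$. If $p=2$, there is a supersingular surface of type $\VII$, and the singularities of its canonical cover are twelve points of type $A_1$.
\item[(iii)] The last seven types occur only on classical or supersingular surfaces with $p=2$. The classical surfaces of each type form an irreducible family whose number of moduli is the dimension in Table {\rm\ref{Table1} (\cite{KS}, Theorem 1.3)}. Supersingular ones occur only for $\tilde E_8$, $\tilde E_7+\tilde A_1^{(1)}$, $\tilde E_6+\tilde A_2$ and $\tilde D_8$.
\end{itemize}
\end{prop}

\begin{lemma}\label{pencil}
Let $F$ be a half-fiber and $V=H^0(Y,\pi^*\calO(F))$.
\begin{itemize}
\item[(i)] $V$ has dimension $2$ and no base points, and $\pi^*\calO(F)$ has no higher cohomology. Moreover $H^0(\pi^{-1}(F),\calO)=k$.
\item[(ii)] If a $(-2)$-curve $C$ has multiplicity one in a member of $|2F|$, then the restriction $V\to H^0(\pi^{-1}(C),\pi^*\calO(F))$ is bijective.
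\end{itemize}
\end{lemma}
\begin{proof}
The filtration of $\pi_*\calO_Y$ gives $\chi=2$, $h^2=0$ and $h^0\leq2$. Hence $h^0=2$ and $h^1=0$. By duality $H^1(\pi^*\calO(-F))=0$, which gives the last claim of (i). The norm $V\to H^0(X,\calO(2F))$ is quadratic, and it has no nontrivial zero because $Y$ is integral. If $V$ had a base point, the norm would take values in a line, and so it would have such a zero.

In (ii) both spaces have dimension 2. The norm of an element of the kernel vanishes on $2C$, so it is zero.
\end{proof}

Let $\calX\to S$ be a family of Enriques surfaces. Then $\Pic_{\calX/S}$ is flat, $\Pic^\tau_{\calX/S}$ is finite and flat of order 2, and the quotient is locally constant (\cite{EHS}, \S4; see also \cite{Li}). Thus over a strictly henselian base we may identify the lattices $\Num$ of all geometric fibers.

\begin{lemma}\label{curves}
Let $S=\Spec A$ be strictly henselian, and let $X$ be the geometric closed fiber.
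\begin{itemize}
\item[(i)] For a $(-2)$-curve $C\subset X$, the relative effective divisors in the numerical class of $C$ are parametrized by a closed subscheme $S_C\subset S$. If $A$ is complete with residue field $k$, then $S_C$ is defined by one equation.
\item[(ii)] Let $X$ have a type $\Gamma$ from Table {\rm\ref{Table1}}. A geometric fiber $\calX_\eta$ is of type $\Gamma$ if and only if $\eta$ lies on every $S_C$.
\item[(iii)] Let $C$ be a component of multiplicity one of a simple reducible fiber $Z$ on $X$. If $\eta$ lies on $S_{C'}$ for all other components $C'$ of $Z$, then $\eta$ lies on $S_C$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The Hilbert scheme in question is proper over $S$. Its closed fiber is one reduced point, since $h^0(N_C)=0$. Hence it is a closed subscheme of $S$. The obstruction space $H^1(N_C)$ has dimension one.

(ii) The nef cone of $X$ is contained in that of $\calX_\eta$. If all curves extend to $\eta$, the opposite inclusion holds too, and the types agree. Conversely, if the types agree, then the two polyhedra have the same finite volume. Hence they coincide and have the same walls.

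(iii) The class $Z/2$ is primitive, isotropic and nef on $\calX_\eta$. The curves $C'$ form a connected configuration, so they lie in one fiber $Z_\eta\equiv Z$ of the corresponding fibration. This fiber contains their fundamental cycle, whose class is $Z-C$. Therefore the class of $C$ is effective on $\calX_\eta$.
\end{proof}

An ample combination of the $(-2)$-curves which is invariant under $\Aut(\Gamma)$ polarizes every family of type $\Gamma$. By Lemma \ref{curves} and the usual Hilbert scheme construction, $\calM_\Gamma$ is therefore an algebraic stack of finite type over $\bZ$.

Suppose $p>0$, and let $D_X$ be the hull of the deformations of $X$ over the Witt ring $W(k)$. The versal family is algebraizable, since the square of any line bundle extends. The ring $D_X$ has a presentation over $W(k)$ with $h^1(T_X)$ variables and $h^2(T_X)$ relations. Let $B_X$ be the quotient of $D_X$ defining $\bigcap_CS_C$. It is the hull of $\calM_\Gamma$ at $X$, and we have
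\begin{equation}\label{dimension}
\dim D_X\geq 11+h^0(T_X),\qquad \dim B_X=\dim_X\calM_\Gamma+h^0(T_X).
\end{equation}
The second formula holds because a miniversal chart has relative dimension $h^0(T_X)$ over the stack.

By Tate and Oort \cite{TO}, a finite flat group scheme of order 2 over a local ring $A$ has the form
$$G_{a,b}=\Spec A[\tau]/(\tau^2-b\tau),\qquad \tau*\tau'=\tau+\tau'-a\tau\tau',\qquad ab=2.$$
Replacing $\tau$ by $u\tau$ replaces $(a,b)$ by $(a/u,ub)$. We write an action on functions as $f\mapsto f+\tau\,\partial f$, where $\partial$ is $A$-linear. The regular representation gives the action
\begin{equation}\label{action}
t\mapsto t+\tau(1-at)
\end{equation}
on $\bP^1$. Here $(1-a\tau)^2=1$, and the quotient map is $t\mapsto t(b-t)$.

Finally let $G$ be the Cartier dual of $\Pic^\tau_{\calX/S}$. Locally on $S$ in the flat topology, $G$-torsors on $\calX$ are classified by homomorphisms $\Pic^\tau_{\calX/S}\to\Pic_{\calX/S}$ (\cite{Ra}, Proposition 6.2.1). The canonical cover corresponds to the inclusion. By the same result, $G$-torsors on a smooth proper curve of genus zero over $S$ are pulled back from $S$. Hence, given a relative $(-2)$-curve $K\subset\calX$, there is a canonical cover with a trivialization $\pi^{-1}(K)=K\times G$, and it is unique up to a unique isomorphism.

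\section{Families with the dual graph of type VII}\label{sec3}

The graph of type $\VII$ (\cite{KK}, \S3) has five vertices $K_1,\ldots,K_5$ and fifteen vertices $E_{ij,kl}=E_{kl,ij}$, where $ij$ and $kl$ are disjoint pairs in $\{1,\ldots,5\}$. Two distinct curves $E$ have intersection number 1 if they share a pair, and 0 otherwise. Two distinct curves $K$ have intersection number 2. The number $E_{ij,kl}\cdot K_m$ is 2 if $m\notin\{i,j,k,l\}$, and 0 otherwise. The symmetry group is $\mathfrak S_5$. A \emph{marking} of a family of type $\VII$ is a labelling of its twenty relative curves in this manner.

For $1\le i\le4$, let $\Delta_i$ be the triangle formed by the three curves $E$ containing the pair $i5$. Let $H_i$ be the hexagon formed by the curves $E_{ij,k5}$. We have $\Delta_i\cdot\Delta_j=1$ for $i\ne j$, so $\Delta_i$ is a half-fiber. The divisors $H_i$ and $K_i+K_5$ are disjoint from $\Delta_i$. They meet $E_{12,34}$ twice, whereas $\Delta_i$ meets it once. Hence they are simple fibers of $|2\Delta_i|$. The divisor $\Delta=\sum\Delta_i$ is nef with $\Delta^2=12$, and $K_5$ is the only curve orthogonal to it.

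\subsection{The normal form}\label{normal}
Let $X$ be a marked family over a local ring $A$. Let $\pi:Y\to X$ be its canonical cover, trivialized along $K_5$, with group $G=G_{a,b}$. Let $\delta_i$ be the section defining $\Delta_i$. By Lemma \ref{pencil} and base change, restriction to $K_5\times G$ identifies $H^0(Y,\pi^*\calO(\Delta_i))$ equivariantly with $A\delta_i\oplus A\tau\delta_i$. Thus we obtain morphisms $t_i:Y\to\bP^1_A$ which are equivariant for \eqref{action}, have polar divisor $\pi^*\Delta_i$, and restrict to $\tau$ on $K_5\times G$. Put
$$\varphi=(t_1,\ldots,t_4):Y\to(\bP^1_A)^4.$$
It maps $\pi^{-1}(K_5)$ onto the free orbit
$$\Sigma=\{t_1=t_2=t_3=t_4,\ t_1(t_1-b)=0\}\cong G.$$
The invariant function $t_i(b-t_i)$ defines the fibration $|2\Delta_i|$ and vanishes on $K_5$. Hence
\begin{equation}\label{hexagon}
t_i(b-t_i)=n_i\quad\text{on }\pi^{-1}(H_i),\qquad\text{for some } n_i\in A^\times.
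\end{equation}
We regard sections of $\calO(1,1,1,1)$ as multilinear polynomials $f=\sum_J f_J\prod_{i\in J}t_i$, where $J$ runs over the subsets of $\{1,2,3,4\}$. Let $P$ be the module of those which vanish on $Y$, and let $\bar Y$ be their zero scheme.

\begin{lemma}\label{model}
The module $P$ is a direct summand of rank $2$, compatible with base change, and $\bar Y$ is a flat family of complete intersections. The group $G$ acts freely on $\bar Y$, and $X$ is the blow-up of $\bar X=\bar Y/G$ along the section $\Sigma/G$. In each geometric fiber this section is a point of type $A_1$ with exceptional curve $K_5$.
\end{lemma}
\begin{proof}
First let $A=k$. Each map $(t_i,t_j)$ has degree 2. So the image of $(t_1,t_2,t_3)$ is an integral surface of degree $(1,1,1)$ or $(2,2,2)$. An integral surface of degree $(1,1,1)$ contains at most two fibers of the projection to $(t_1,t_2)$. But $E_{12,45}$, $E_{24,15}$ and $E_{14,25}$ give three such fibers. These are distinct, because neither coordinate, only $t_1$, and only $t_2$, respectively, is infinite on them. Thus the degree is $(2,2,2)$, and $\varphi$ is birational onto its image.

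By symmetry, no nonzero element of $P$ involves only three variables. Hence all nonzero elements of $P$ define irreducible divisors. As $h^0(\pi^*\calO(\Delta))=14$, we have $\dim P\geq2$. Two independent elements cut out a Cohen--Macaulay surface of degree 24 which contains $\varphi(Y)$. Since $(\pi^*\Delta)^2=24$, this surface equals $\varphi(Y)$. The Koszul complex now gives $\dim P=2$, and $\omega_{\bar Y}$ is trivial by adjunction.

The trace $\varphi_*\omega_Y\to\omega_{\bar Y}$ is an injection $\varphi_*\calO_Y\to\calO_{\bar Y}$, and it sends 1 to a nonzero constant. Therefore $\varphi_*\calO_Y=\calO_{\bar Y}$. It follows that $\varphi$ maps $Y\setminus\pi^{-1}(K_5)$ isomorphically onto $\bar Y\setminus\Sigma$. So the action on $\bar Y$ is free, and $X\to\bar X$ is the contraction of $K_5$ to a normal point. This proves the lemma over $k$.

For general $A$, the multilinear polynomials map onto the free module $H^0(\pi^*\calO(\Delta))$, because they do so on the closed fiber. This gives the claims on $P$ and $\bar Y$. Freeness of the action, and the fact that $X\to\bar X$ is an isomorphism outside the section, can be checked on fibers. The ideal of the section generates $\calO_X(-K_5)$ by Nakayama's lemma, so $X$ maps to the blow-up. This map is a closed immersion, since it is one on fibers. It is an isomorphism over the schematically dense complement of the exceptional divisor. Hence it is an isomorphism.
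\end{proof}

Let $I\subset A[t_1,\ldots,t_4]$ be the ideal of $\Sigma$, and put $\mathfrak p=(t_1,\ldots,t_4)\supset I$.

\begin{lemma}\label{singularmember}
There is an element $q\in P\cap\mathfrak pI$ whose coefficients generate $A$.
\end{lemma}
\begin{proof}
The ideal $I$ is generated by a regular sequence, so $I/\mathfrak pI$ is free of rank 4. Pulling back to $Y$ and restricting to $K_5\times\{0\}$, we get a complex
$$P\longrightarrow I/\mathfrak pI\longrightarrow H^0(K_5,\calO_{K_5}(-K_5))\longrightarrow0$$
of free modules of ranks $2,4,3$. Since $\bar Y\to\bar X$ is flat, the cokernel of the first map on the geometric closed fiber is the cotangent space of $\bar X$ at its point of type $A_1$. This space maps isomorphically onto the third term. Hence the second map is surjective, its kernel is free of rank one, and $P$ maps onto this kernel by Nakayama's lemma. Take for $q$ a generator of the kernel of the first map.
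\end{proof}

We denote by $e_m$ the $m$-th elementary symmetric polynomial in $t_1,\ldots,t_4$.

\begin{prop}\label{normalform}
The four units $n_i$ have a common value $n$, and $b^2=2n$. The module $P$ is generated by
\begin{equation}\label{equations}
g=e_3-be_2+ne_1,\qquad h=e_4-ne_2+nbe_1.
\end{equation}
\end{prop}
\begin{proof}
Let $\{i,j,k,l\}=\{1,2,3,4\}$. The curves $E_{ij,k5}$ and $E_{ij,l5}$ meet along a section of $X$. Let $\Spec A_{ij}$ be the preimage of this section in $Y$. Then $\pi^{-1}(E_{ij,k5})=E_{ij,k5}\times\Spec A_{ij}$. On this scheme $t_k=\infty$, the map $t_l$ is an isomorphism onto $\bP^1_{A_{ij}}$, and $t_i,t_j$ are elements of $A_{ij}$. The last two elements do not change when $k$ and $l$ are exchanged. By Lemma \ref{pencil} (ii), each of $\{1,t_i\}$ and $\{1,t_j\}$ is a basis of $A_{ij}$. By \eqref{hexagon}, $t_i$ is a unit with inverse $(b-t_i)/n_i$. Every $f\in P$ vanishes on these curves, which means that
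\begin{align}
f_k+f_{ik}t_i+f_{jk}t_j+f_{ijk}t_it_j&=0,\label{rel1}\\
f_{kl}+f_{ikl}t_i+f_{jkl}t_j+f_{1234}t_it_j&=0\label{rel2}
\end{align}
in $A_{ij}$.

We first apply this to $q$, which has no terms of degree less than 2. Write $t_j^{-1}=-\rho t_i^{-1}-\rho'$ with $\rho\in A^\times$ and $\rho'\in A$. Dividing \eqref{rel1} by $t_it_j$, we get
$$q_{jk}=\rho q_{ik},\qquad q_{ijk}=\rho'q_{ik},$$
and the same with $l$ in place of $k$. Thus the six quadratic coefficients are unit multiples of each other. They divide the cubic coefficients, and by \eqref{rel2} also $q_{1234}$. Hence they are units. Moreover $q_{ik}q_{jl}=q_{il}q_{jk}$ and $q_{ijk}/q_{ik}=q_{ijl}/q_{il}$. After multiplying $q$ by a unit, we can therefore write
$$q=e_2(s)+\beta e_3(s)+\gamma e_4(s),\qquad s_i=v_it_i,\quad v_i\in A^\times,\quad v_1=1.$$
Now \eqref{rel1} and \eqref{rel2} read
$$s_i+s_j+\beta s_is_j=0,\qquad 1+\beta(s_i+s_j)+\gamma s_is_j=0.$$
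So $\beta^2-\gamma$ is a unit. If $n$ is its inverse, then $s_is_j=n$ and $s_i+s_j=-\beta n$. Compare the resulting equation $s_i^2+\beta ns_i+n=0$ with \eqref{hexagon}. This gives $-\beta n=bv_i$ and $n=v_i^2n_i$. Applying $\partial$ to $s_i+s_j=bv_i$, we find
$$0=v_i+v_j-a(s_i+s_j)=v_j-v_i.$$
Hence all $v_i$ are 1, all $n_i$ are $n$, and
\begin{equation}\label{sumproduct}
t_i+t_j=b,\quad t_it_j=n\ \text{ in }A_{ij},\qquad \beta=-\frac bn,\quad\gamma=\frac{b^2-n}{n^2}.
\end{equation}

Put $g'=e_3-be_2+(b^2-n)e_1$. By \eqref{sumproduct}, both $g'$ and $h$ satisfy \eqref{rel1} and \eqref{rel2}. Suppose that $f$ satisfies these relations and $f_\emptyset=f_{123}=f_{1234}=0$. Then \eqref{rel2} gives $f_{ikl}=f_{jkl}$, so the cubic coefficients vanish, and then the quadratic ones do. By \eqref{rel1} we get $f=0$. It follows that $P\subset Ag'+Ah$. Equality holds because both are direct summands of rank 2.

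It remains to show that $\varepsilon=b^2-2n$ is zero. The restrictions of $g'$ and $h$ to $\Sigma$ are $2\varepsilon t_1$ and $b\varepsilon t_1$. Hence $2\varepsilon=b\varepsilon=0$, and so $\varepsilon^2=0$. Since $q\in\mathfrak pI$, the polynomial $q(t,t,t,t)=t^2(6+4\beta t+\gamma t^2)$ is divisible by $t^2(t-b)$. Therefore
$$0=n^2(6+4\beta b+\gamma b^2)=(b^2-2n)(b^2-3n)=\varepsilon^2-n\varepsilon.$$
As $n$ is a unit, $\varepsilon=0$. In particular $g'=g$.
\end{proof}

\subsection{Construction of the families}
Conversely, let $a,b,n$ be elements of a ring $A$ with
\begin{equation}\label{triple}
ab=2,\qquad b^2=2n,\qquad n\in A^\times.
\end{equation}
Put $G=G_{a,b}$ and $\lambda=na^2$, so that $2\lambda=4$. Define $\bar Y\subset(\bP^1_A)^4$ by $g=h=0$. It contains $\Sigma$ by the computation above.

\begin{lemma}\label{free}
The scheme $\bar Y$ is stable under $G$. The action on it is free if and only if $5(\lambda-1)$ is a unit.
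\end{lemma}
\begin{proof}
Adjoin an element $\zeta$ with $\zeta(b-\zeta)=n$, and let $G$ act on $\zeta$ by \eqref{action}. Then
$$h-\zeta g=\prod_{i=1}^4(t_i-\zeta)+n^2.$$
The action multiplies each factor by $1-a\tau$. So this expression is invariant, and $Ag+Ah$ is stable.

Freeness can be checked on geometric points. In the coordinates $y_i=1/t_i$ the two equations become
$$e_1(y)-be_2(y)+ne_3(y)=0,\qquad 1-ne_2(y)+nbe_3(y)=0.$$
A fixed point of $(\bP^1)^4$ has $m$ coordinates $y_i$ equal to $a$ and the others equal to 0. For $m=0,\ldots,4$ the second polynomial takes the values $1,\,1,\,1-\lambda,\,1-\lambda,\,5$. The first one vanishes for $m=2$ and $m=4$. The assertion follows.
\end{proof}

\begin{prop}\label{construction}
Assume that $5(\lambda-1)$ is a unit. Then the blow-up $X$ of $\bar X=\bar Y/G$ along $\Sigma/G$ commutes with base change. It is in a natural way a marked family of type $\VII$, and \S{\rm\ref{normal}} attaches to it the given triple $(a,b,n)$.
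\end{prop}
\begin{proof}
First let $A=k$. We may rescale $(a,b,n)$ to $(a/u,ub,u^2n)$. If $p\neq2$, then there is only one triple up to rescaling, and $p\ne5$. So the triple is that of a surface from Proposition \ref{known} (ii), and Lemma \ref{model} applies. If $p=2$, then $b=0$ and we may take $n=1$. For $a=0$ we conclude in the same way, using the supersingular surface $X_0$ of Proposition \ref{known} (ii).

Now let $p=2$ and $a\neq0$, so that $G\cong\mu_2$. Neither $\bar Y$ nor $\Sigma$ depends on $a$. Hence $X=Y/G$, where the blow-up $Y$ of $\bar Y$ along $\Sigma$ is the canonical cover of $X_0$, and $G$ acts freely. By flatness, $X$ is smooth below the smooth points of $Y$. At a point of type $A_1$, write $\hat\calO_Y=\hat\calO_X[z]/(z^2-w)$ with $w$ in the maximal ideal $\mathfrak m$ of $\hat\calO_X$. If $w\notin\mathfrak m^2$, then $\mathfrak m$ has minimal generators $x_1,x_2,w$, and the equation of $Y$ is a series of order at least 2 in $x_1,x_2,z^2$. Its tangent conic would be singular, which is impossible. So $w\in\mathfrak m^2$, and $X$ has embedding dimension 2. Thus $X$ is smooth.

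Since $\omega_Y$ is trivial, $K_X\equiv0$. The maps from $Y$ to $X$ and $X_0$ are universal homeomorphisms. So $b_2(X)=10$, and $X$ is an Enriques surface. The curves of negative square on $X$ and on $X_0$ correspond to each other. Both torsors are trivial over such a curve, so in both cases its pull-back is twice the reduced preimage. Hence $X$ and $X_0$ have the same dual graph, and $X\to\bar X$ contracts $K_5$ to a point of type $A_1$.

In general it suffices to treat the universal ring $A$. It is reduced, because after adjoining $\sqrt n$ it becomes a Laurent polynomial ring over $R$, and $R$ is a localization of the reduced ring $\bZ[\sqrt2][a]/(\sqrt2(a-\sqrt2))$. The fibers of $\bar Y$ are complete intersections, so $\bar Y$ and $\bar X$ are flat. The conormal sheaf of the section $\Sigma/G$ has constant rank 3, hence it is locally free. Thus, formally along the section, $\bar X$ is a hypersurface whose equation has order 2 and whose quadratic part defines a smooth conic over $A$. Therefore the blow-up is smooth and commutes with base change. By Lemma \ref{curves} (ii) it is of type $\VII$.

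There is a unique marking for which $K_5$ is the exceptional divisor and $t_i=\infty$ is the preimage of $\Delta_i$. The blow-up of $\bar Y$ along $\Sigma$ is a $G$-torsor over $X$. It is nontrivial on each geometric fiber, so it is the canonical cover, and $\Sigma\cong G$ trivializes it along $K_5$. The coordinates $t_i$ have the properties which characterize them in \S\ref{normal}. Hence we recover $(a,b,n)$.
\end{proof}

\begin{theorem}\label{VIIthm}
The stack of marked families of type $\VII$ is isomorphic to $[\Spec R/\mu_2]$, and $\calM_{\VII}\cong[\Spec R/\mu_2]\times B\mathfrak S_5$.
\end{theorem}
\begin{proof}
Let $\calN$ be the quotient by $\bG_m$, acting by rescaling, of the scheme of triples \eqref{triple} with $5(\lambda-1)$ invertible. Normalizing $n=1$ shows that $\calN=[\Spec R/\mu_2]$. The only choice made in \S\ref{normal} was that of $\tau$, and changing it rescales the triple. So Proposition \ref{normalform} and Lemma \ref{free} give a morphism from the stack of marked families to $\calN$. By Lemma \ref{model} and Proposition \ref{construction}, the construction above is inverse to it.

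The group $\mathfrak S_5$ acts on $\calN$ by changing the marking, with quotient $\calM_{\VII}$. The elements whose action is isomorphic to the identity functor form a normal subgroup. It contains $\mathfrak S_4$, since $g$ and $h$ are symmetric. So it is $\mathfrak S_5$. These isomorphisms are unique, since $\calN$ is reduced, its diagonal is separated, and its stabilizers are trivial on the dense open set $a\ne0$. Thus the action is trivial.
\end{proof}

\section{Families with the dual graphs of types I to VI}\label{sec4}

\subsection{Local structure}
Let $X$ be of type $\Gamma\in\{\I,\ldots,\VI\}$ over $k$, with $p>0$. Let $\sigma$ be the covering involution of the $K3$ surface $Y$. Invariant line bundles descend, so
$$\Lambda=(1-\sigma)\Pic(Y)\cong\Pic(Y)/\pi^*\Pic(X).$$
We equip $\Lambda$ with half the intersection form. It is negative definite. It is even, because $(x-\sigma x)^2=4x^2-2(\pi_*x)^2$ is divisible by 4.

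A $(-2)$-curve $C$ splits as $\pi^*C=C^++C^-$, and gives a root $\rho_C=C^+-C^-\in\Lambda$, defined up to sign. If some curves form a Dynkin diagram, then their roots span the corresponding root lattice. By Lemma \ref{pencil}, a half-fiber of type $\I_m$ $(m\ge2)$ has a $2m$-gon as its preimage, so its roots span a lattice of rank $m$ and discriminant 4. For $m=2$ the two roots are orthogonal. A simple reducible fiber splits into two linearly equivalent fibers, which gives a linear relation involving the roots of all its components.

\begin{lemma}\label{roots}
There is a sublattice $Q\subset\Lambda$ spanned by roots $\rho_C$ with the following properties.
\begin{itemize}
\item[(i)] For $\Gamma=\I,\II$ it has a basis of nine such roots, is primitive, contains every $\rho_C$, and has discriminant $2$ or $4$.
\item[(ii)] For $\Gamma=\III,\ldots,\VI$ it has rank $10$ and discriminant prime to $p$.
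\end{itemize}
\end{lemma}
\begin{proof}
We use the graphs in \cite{Ko}. The graph of type $\I$ consists of an octagon $C_1,\ldots,C_8$ and a chain $C_9,\ldots,C_{12}$ with double edges, joined by $C_1\cdot C_9=C_5\cdot C_{12}=1$. The curves $C_1,\ldots,C_5,C_7,C_8,C_9$ and $C_{11}$ give $Q=E_8\oplus A_1$. The two diagrams $\tilde E_7$ and the simple fiber $C_{10}+C_{11}$ give three independent relations among the twelve roots.

The graph of type $\II$ consists of three squares joined in a cycle by three edges, which are attached at opposite vertices of each square. It contains a diagram $D_9$, which gives $Q$. The three diagrams $\tilde D_5$ around the joining edges give three independent relations. Neither $E_8\oplus A_1$ nor $D_9$ has a proper even overlattice. This proves (i).

In types $\III,\IV,\V$ there is a fibration with two reducible half-fibers, whose diagram is
$$\tilde D_6\oplus\tilde A_1\oplus\tilde A_1,\qquad \tilde A_3\oplus\tilde A_3\oplus\tilde A_1\oplus\tilde A_1,\qquad \tilde A_5\oplus\tilde A_2\oplus\tilde A_1,$$
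respectively (\cite{KK}, \S4.4). The roots of its fiber components span a lattice of rank 10. Only the prime 2, and in type $\V$ the prime 3, can divide the discriminant. These primes differ from $p$ by Proposition \ref{known} (i).

The graph of type $\VI$ consists of a Petersen graph with vertices $L_{ij}$, its complementary graph with vertices $C_{ij}$, and double edges joining $L_{ij}$ to $C_{ij}$. Each $L_{ij}+C_{ij}$ is a half-fiber, since it meets a neighbor of $L_{ij}$ once. So the roots of the $L_{ij}$ are orthogonal to those of the $C_{kl}$. The curves $L_{12},L_{34},L_{35},L_{45},L_{14},L_{15}$ and $C_{12},C_{23},C_{34},C_{45}$ give $Q=E_6\oplus A_4$. Its discriminant is 15, and $p\neq3,5$.
\end{proof}

\begin{prop}\label{smoothZ}
The stack $\calM_\Gamma$ is smooth over $\bZ$. The relative dimension is $1$ for $\Gamma=\I,\II$, and $0$ for $\Gamma=\III,\ldots,\VI$.
\end{prop}
\begin{proof}
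It suffices to consider points with $p>0$. A $K3$ surface has no nonzero vector fields or 1-forms. Hence $h^0(T_X)=h^2(T_X)=0$, the ring $D_X$ is $W(k)[[x_1,\ldots,x_{10}]]$, and $H^1(T_X)\subset H^1(T_Y)$.

Let $r$ be the rank of $Q$, and let $N\subset\Pic(Y)$ be the preimage of $Q$. We claim that $c_1:N\otimes k\to H^1(\Omega^1_Y)$ is injective. If $p$ is odd, this holds because $N$ contains the lattice $\pi^*\Pic(X)\oplus Q$, of the same rank and of discriminant prime to $p$. If $p=2$, then $\Pic(Y)/N$ has no 2-torsion by Lemma \ref{roots}. Moreover $Y$ has height one (\cite{KK}, Theorem A.1), and for a $K3$ surface of finite height $c_1$ is injective on $\Pic(Y)\otimes k$ (\cite{GK}, Proposition 10.3). This proves the claim.

In any deformation of $X$ the classes in $\pi^*\Pic(X)$ extend to the cover. Indeed, this is a closed condition, and it holds after a faithfully flat base change because the Picard scheme is flat. If the curves extend, then all of $N$ extends. Therefore the tangent space of $B_X/pB_X$ annihilates $c_1(N)$, and has dimension at most $20-(10+r)=10-r$.

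Let $r=10$. Then $B_X$ is a quotient of $W(k)$. It equals $W(k)$, by the family in Proposition \ref{known} (i) and Lemma \ref{curves} (ii).

Let $r=9$. Over the subscheme where the nine curves of Lemma \ref{roots} (i) extend, all of $N$ extends. In particular every $\calO_Y(C^+)$ does. Since $H^1(\calO_Y(C^+))=0$, the curve $C^+$ extends, and so does $C$. Thus $B_X$ is defined in $D_X$ by nine equations, and $\dim B_X\geq2$. As $B_X$ is a quotient of $W(k)[[x]]$, it is this ring.
\end{proof}

\subsection{Global structure}
We recall the parameter in Proposition \ref{known} (i) (\cite{Ma}, \S\S3, 4). A surface of type $\I$ (resp.\ $\II$) has a fibration with fibers $(\III^*,2\I_2)$ (resp.\ $(\I_1^*,2\I_4)$) and a $(-2)$-curve as a 2-section. Its Jacobian is
$$y^2+txy=x^3+t^3x\qquad(\text{resp. }\ y^2+txy+t^2y=x^3+tx^2).$$
The canonical cover is the base change by $t=c(s^2+s)$, and $c\in U_\Gamma(k)$ is the complete invariant of the surface. The discriminant is $t^9(t-64)$ (resp.\ $t^7(t-16)$). The leading term of the $j$-invariant at infinity is $t^2$ (resp.\ $t^4$).

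\begin{theorem}\label{etalethm}
For $\Gamma=\I,\ldots,\VI$ the stack $\calM_\Gamma$ is a gerbe over $U_\Gamma$ with finite \'etale stabilizers.
\end{theorem}
\begin{proof}
We first construct a morphism $\calM_\Gamma\to U_\Gamma$. Only types $\I$ and $\II$ need an argument: we must show that $c$ is a regular function. Let $S\to\calM_\Gamma$ be an \'etale chart, so that $S$ is smooth over $\bZ$. After refining $S$, Lemma \ref{pencil} gives the above elliptic fibration on the canonical cover over $S$, with a section. Choose the coordinate $s$ so that the additive fibers lie over $0,-1$ and the preimage of the half-fiber lies over $\infty$. Take a Weierstrass model with coefficients in $\calO_S[s]$.

The degree of its discriminant is the same in all fibers, so the leading coefficient is a unit. The leading coefficient of the $j$-invariant is thus a regular function with values $c^2$ (resp.\ $c^4$). The normalized discriminant gives a regular function with values $64/c$ (resp.\ $16/c$). Hence $c$ is regular on $S[1/2]$, and a power of it is regular on $S$. By normality it extends to $S$. The extension has the correct values in characteristic 2, where square roots are unique.

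Isomorphisms of families respect the polarization chosen in Section \ref{sec2}. By the theorem of Matsusaka and Mumford \cite{MM} and the absence of vector fields, the diagonal of $\calM_\Gamma$ is finite and unramified. The stack is reduced and the order of $\Aut(X)$ is constant, so the inertia is finite \'etale. Hence $\calM_\Gamma$ is a gerbe over a separated algebraic space $M$ which is smooth over $\bZ$, of the same relative dimension as $U_\Gamma$. The map $M\to U_\Gamma$ is bijective on geometric points. It is birational, because the generic point has characteristic zero. By Zariski's main theorem it is an isomorphism.
\end{proof}

\section{The types which occur only in characteristic 2}\label{sec5}

In this section $p=2$, and $X$ is classical or supersingular. The first two propositions do not require $\Aut(X)$ to be finite.

\begin{prop}\label{obstruction}
Let $\calX$ be a lifting of $X$ to a complete noetherian local ring $A$ with residue field $k$. If all components of a non-reduced half-fiber of $X$ extend to $\calX$, then $2=0$ in $A$.
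\end{prop}
\begin{proof}
We may assume that $A$ is artinian. Let $F\subset\calX$ be the sum of the extended components, with their multiplicities in the half-fiber $F_k$. Choose a component $C$ of multiplicity at least 2, and put $F'=F-C$. The ideal $J=\calO_C(-F')$ of $F'$ in $F$ has square zero, and it has degree $-2$ on $C$. So $H^1(J)$ is free of rank one and commutes with base change.

By duality on $F_k$, the space $H^1(\calO_{F'_k})$ is dual to the space of sections of $\calO_{F_k}$ killed by $J$. This is zero, since $h^0(\calO_{F_k})=1$. As $\chi(\calO_{F'_k})=1$, we get $H^0(\calO_{F'})=A$, compatibly with base change. The exact sequence $1\to1+J\to\calO_F^\times\to\calO_{F'}^\times\to1$ now shows that
$$\ker(\Pic_{F/A}\to\Pic_{F'/A})\cong\bG_{a,A}.$$
Since $H^1(\calO_{F'_k})=0$, a line bundle of degree zero on all components of $F'_k$ is trivial (\cite{Ar}, Theorem 1.7), and so are its infinitesimal deformations. Hence restriction to $F$ defines a homomorphism $\Pic^\tau_{\calX/A}\to\bG_{a,A}$. It is nonzero on the closed fiber, because the canonical cover is nontrivial over $F_k$ by Lemma \ref{pencil} (i).

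Write $\Pic^\tau_{\calX/A}=G_{a',b'}$. The homomorphism is given by a function $u\tau$ with $u$ a unit. Its additivity says that $ua'=0$. Therefore $2=a'b'=0$.
\end{proof}

\begin{prop}\label{tangent}
Let $C_1,\ldots,C_r$ be $(-2)$-curves whose classes are linearly independent in $\Pic(X)/2\Pic(X)$. Then the kernel of $H^1(T_X)\to\bigoplus H^1(N_{C_i})$ has dimension at most $11+h^0(T_X)-r$.
\end{prop}
\begin{proof}
Write $\omega=\omega_X$, and let $\mathcal C$ be the Cartier operator. We first show that $c_1:\Pic(X)\otimes k\to H^1(\Omega^1)$ is injective. Since $\Num(X)$ is unimodular, it is enough to prove $c_1(\omega)\ne0$ for classical $X$.

Suppose that a cocycle $g_{\alpha\beta}$ for $\omega$ satisfies $\dlog g_{\alpha\beta}=\theta_\alpha-\theta_\beta$. As $H^0(\omega)=0$, the forms $\theta_\alpha$ and all global 1-forms are closed. The forms $(1-\mathcal C)\theta_\alpha$ glue, and $1-\mathcal C$ is surjective on $H^0(\Omega^1)$. So we may assume $\mathcal C\theta_\alpha=\theta_\alpha$. Then, after refining the covering, $\theta_\alpha=\dlog u_\alpha$ for units $u_\alpha$. Thus $g_{\alpha\beta}u_\beta/u_\alpha$ is a square, and $\omega\in2\Pic(X)$. This is impossible in $\Pic(X)\cong\bZ^{10}\oplus\bZ/2\bZ$.

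Let $\tilde\Omega$ be the sum of the sheaves $\Omega^1(\log C_i)$ inside the sheaf of rational forms. There is a residue sequence
$$0\to\Omega^1\to\tilde\Omega\to\textstyle\bigoplus\calO_{C_i}\to0.$$
The classes $c_1(C_i)$ are independent, so $h^0(\tilde\Omega)=h^0(\Omega^1)=1$. After tensoring with $\omega$, the connecting map is Serre dual to the map in the statement. Hence the kernel in the statement has dimension
$$h^1(T_X)-r+h^0(\tilde\Omega\otimes\omega)-h^2(T_X)=10+h^0(T_X)-r+h^0(\tilde\Omega\otimes\omega).$$
It remains to prove $h^0(\tilde\Omega\otimes\omega)\leq1$. This is already known if $\omega$ is trivial, so let $X$ be classical.

Let ${\rm Fr}$ be the absolute Frobenius, and let $B^1\subset Z^1\subset{\rm Fr}_*\Omega^1$ be the sheaves of exact and closed forms. Let $\tilde Z\subset{\rm Fr}_*\tilde\Omega$ be the submodule generated by $Z^1$ and the forms $\dlog x_i$, where $x_i$ is a local equation of $C_i$. The Cartier operator sends $\theta+\sum f_i^2\dlog x_i$ to $\mathcal C\theta+\sum f_i\dlog x_i$. If the image is zero, then each $f_i$ vanishes on $C_i$, and the form is regular. We therefore have exact sequences
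\begin{gather*}
0\to B^1\otimes\omega\to\tilde Z\otimes\omega\to\tilde\Omega\otimes\omega\to0,\\
0\to\omega\to{\rm Fr}_*\calO_X\to B^1\otimes\omega\to0,
\end{gather*}
where we used ${\rm Fr}^*\omega\cong\calO_X$. The second one gives $h^0(B^1\otimes\omega)=h^1(B^1\otimes\omega)=1$. By the projection formula $\tilde Z\otimes\omega\subset{\rm Fr}_*\tilde\Omega$. The first sequence now gives
$$h^0(\tilde\Omega\otimes\omega)\leq h^0(\tilde Z\otimes\omega)\leq h^0(\tilde\Omega)=1,$$
as required.
\end{proof}

Now let $X$ have one of the last seven types. From the graphs in \cite{KKM} one reads off a fibration with a $(-2)$-curve as a 2-section and with the reducible fibers in Table \ref{Table2}. A factor 2 indicates a double fiber. Let $Q\subset E_8$ be the root lattice of the fibers. The half-fiber and the 2-section span a copy of $U$. So the quotient of $\Num(X)$ by the fiber components and the 2-section is $E_8/Q$.

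The fourth column lists a fibration with two reducible half-fibers, in the cases where we use one. The difference of these half-fibers is $K_X$. This is then a nonzero element of $\Pic(X)/2\Pic(X)$ in the span of the curves. Altogether, the $(-2)$-curves span a subspace of $\Pic(X)/2\Pic(X)$ of dimension at least the number $r$ in the last column.

\begin{table}[!htb]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & fibers & $E_8/Q$ & two half-fibers & $r$\\ \hline
$\tilde E_8$ & $2\tilde E_8$ & $0$ & & 10\\
$\tilde E_7+\tilde A_1^{(1)}$ & $2\tilde E_7,\ \tilde A_1$ & $\bZ/2\bZ$ & & 9\\
$\tilde E_7+\tilde A_1^{(2)}$ & $2\tilde E_7,\ 2\tilde A_1$ & $\bZ/2\bZ$ & $2\tilde E_7,\ 2\tilde A_1$ & 10\\
$\tilde E_6+\tilde A_2$ & $2\tilde E_6,\ \tilde A_2$ & $\bZ/3\bZ$ & & 10\\
$\tilde D_8$ & $2\tilde D_8$ & $\bZ/2\bZ$ & & 9\\
$\tilde D_4+\tilde D_4$ & $2\tilde D_4,\ 2\tilde D_4$ & $(\bZ/2\bZ)^2$ & $2\tilde D_4,\ 2\tilde D_4$ & 9\\
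$\VIII$ & $2\tilde D_5,\ \tilde A_3$ & $\bZ/4\bZ$ & $\tilde D_6,\ 2\tilde A_1,\ 2\tilde A_1$ & 10\\ \hline
\end{tabular}
\medskip
\caption{}\label{Table2}
\end{table}

\begin{theorem}\label{char2thm}
For each type $\Gamma$ in Table {\rm\ref{Table2}}, we have $2=0$ on $\calM_\Gamma$, and $\calM_\Gamma$ is smooth over $\bF_2$ of dimension $11-r$.
\end{theorem}
\begin{proof}
Each type has a non-reduced half-fiber. So $2=0$ in $B_X$ by Proposition \ref{obstruction}. By Proposition \ref{tangent}, the embedding dimension of $B_X$ is at most $11+h^0(T_X)-r$. It suffices to show that $\dim B_X$ is at least this number. For classical $X$ this follows from \eqref{dimension} and Proposition \ref{known} (iii), since $11-r$ is the number of moduli.

Let $X$ be supersingular. By \eqref{dimension} and Lemma \ref{curves} (i), it is enough to find $r$ curves with the following property: at any point of $\Spec D_X$ to which they extend, all curves extend. In type $\tilde E_8$ there are only ten curves. In the other three cases we use Lemma \ref{curves} (iii).

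The graph $\tilde D_8$ has ten vertices, and the graph $\tilde E_7+\tilde A_1^{(1)}$ has eleven. Each contains two divisors $Z,Z'$ of type $\II^*$ which differ only in their components of multiplicity one. The orthogonal complement of the common $E_8$ in $\Num(X)$ is $U$. So the half-fibers of the two fibrations have intersection number 1. In type $\tilde D_8$ we have $Z\cdot Z'=2$. Hence one of $Z,Z'$ is a simple fiber, and we omit its component of multiplicity one. In type $\tilde E_7+\tilde A_1^{(1)}$ we have $Z\cdot Z'=4$. Hence both are simple, and we omit both components. Nine curves remain in either case.

The graph $\tilde E_6+\tilde A_2$ consists of the diagram $\tilde E_6$, three 2-sections $N_1,N_2,N_3$ attached to its ends, and the simple fiber $C_1+C_2+C_3$, with $N_i\cdot C_j=2\delta_{ij}$. The diagram $\tilde E_7$ with ends $N_1,N_2$ is disjoint from $N_3+C_3$. The third end of $\tilde E_6$ meets the former twice and the latter once. So this $\tilde E_7$ is a simple fiber, and likewise the one with ends $N_1,N_3$. We may therefore omit $N_2$, $N_3$ and $C_3$, and ten curves remain.
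\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Table \ref{Table1} is the union of Theorems \ref{VIIthm}, \ref{etalethm} and \ref{char2thm}. The ring $R$ is reduced. Its two components $a=b$ and $b=0$ are regular and stable under $\mu_2$, and they meet only at $a=b=0$. At this point $G=\alpha_2$, so the surface is supersingular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lifting}]
By Lemma \ref{curves} (ii), the liftings in question are the $A$-points of $\calM_\Gamma$ through $X$. In case (i) the stack is smooth over $\bZ$ at $X$. For the types in Table \ref{Table2} the condition $2=0$ is necessary by Theorem \ref{char2thm}.

Let $X$ be of type $\VII$ with $p=2$. A lifting gives a triple \eqref{triple} in $A$, and so $2=n^{-1}b^2$. If $X$ is classical, then $a$ is a unit. Hence $\lambda-2$ is a unit, and $2\lambda=4$ forces $2=0$.

Conversely, if $2=0$, then $A$ has a coefficient field, and we take the constant family. If $2=ub^2$ with $u$ a unit, then the triple $(ub,b,u^{-1})$ has $\lambda=2$. It defines a lifting of the supersingular surface of type $\VII$.
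\end{proof}

\begin{proof}[Proof of Corollary \ref{reduction}]
We have $\calN\otimes\bQ=\Spec\bQ$, so a marked surface of type $\VII$ over a field of characteristic zero is a base change of $X$. If the valuation of 2 is even, write $2=ub^2$ with $u$ a unit. The triple $(ub,b,u^{-1})$ gives a model with supersingular closed fiber.

Conversely, let $\calX$ be any smooth projective model over $A$. The model just constructed exists over a ramified quadratic extension of $A$. By \cite{MM}, Theorem 1, the geometric closed fibers of the two models are birational. Both have numerically trivial canonical class, so they are isomorphic. By Lemma \ref{curves} (ii), $\calX$ is a family of type $\VII$, and the marking of its generic fiber extends. Proposition \ref{normalform} gives $b^2=2n$ with $b\in A$ and $n\in A^\times$. Hence the valuation of 2 is even.
\end{proof}

\end{document}
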